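\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\ve{\varepsilon}
\def\Log{\operatorname{Log}}
\def\supp{\operatorname{supp}}
\def\conv{\operatorname{conv}}
\def\ind{\mathbf 1}
\def\bj{\mathbf j}
\def\cD{\mathcal D}
\def\cN{\mathcal N}

\title[Norms of random matrices with arbitrary iid entries]
{Operator $\ell_p\to\ell_q$ norms of random matrices with arbitrary iid entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a universal constant, the expected $\ell_p^n\to\ell_q^m$ norm of a random
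matrix with iid integrable entries, for all $p,q\in[1,\infty]$ and all $m,n$. This removes the
regularity assumption from a theorem of Lata{\l}a and Strzelecka, and replaces the suprema over
unit balls in their formula by maxima over one integer parameter. In particular, for a square
matrix with centered entries and $p\le q$, the expected norm is comparable to the expected
largest $\ell_{p^*\wedge q}$-norm of a column, which extends Seginer's theorem. The method also
applies to all symmetric norms, to matrices $(a_ib_jX_{i,j})$, and to tensors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Consider a random matrix $X=(X_{i,j})_{i\le m,j\le n}$ whose entries are iid and integrable, and
denote its rows by $X_{i,\cdot}$ and its columns by $X_{\cdot,j}$. For centered entries,
Seginer's theorem \cite{Seginer} gives
\[
\Ex\|X\|_{2\to2}\sim \Ex\max_{i\le m}\|X_{i,\cdot}\|_2+\Ex\max_{j\le n}\|X_{\cdot,j}\|_2,
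\]
with no further assumption on their law. Our aim is a result of the same generality for
\[
\|X\|_{p\to q}=\sup_{t\in B_p^n}\|Xt\|_q=\|X^T\|_{q^*\to p^*},\qquad p,q\in[1,\infty].
\]
Here $B_p^n$ is the unit ball of $\ell_p^n$ and $p^*$ is the exponent conjugate to $p$. The symbols
$\lesssim$ and $\sim$ stand for one- and two-sided inequalities with universal constants, and
subscripts list the parameters on which the constants may depend. We put $[n]=\{1,\ldots,n\}$
and $\Log n=1\vee\ln n$. For a real random variable, $\|\cdot\|_\rho$ is the $L_\rho$-norm.
The letters $\ve_j,\ve_{i,j}$ denote independent Rademacher variables.

The Gaussian case follows from Chevet's inequality \cite{Ch}, the study of bounded entries goes
back to \cite{BGN}, and Weibull entries with shape parameter in $[1,2]$ were treated in
\cite{LSChevet}. The closest result to ours is due to Lata{\l}a and Strzelecka
\cite[Theorem~1]{LSiid}. They showed that if the entries are centered and
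\begin{equation}\label{eq:reg}
\|X_{1,1}\|_{2\rho}\le\alpha\|X_{1,1}\|_\rho\qquad\text{for all }\rho\ge1,
\end{equation}
then
\begin{equation}\label{eq:LS}
\Ex\|X\|_{p\to q}\sim_\alpha
m^{1/q}\sup_{t\in B_p^n}\Bigl\|\sum_{j\le n}t_jX_{1,j}\Bigr\|_{q\wedge\Log m}
+n^{1/p^*}\sup_{s\in B_{q^*}^m}\Bigl\|\sum_{i\le m}s_iX_{i,1}\Bigr\|_{p^*\wedge\Log n}.
\end{equation}
Condition \eqref{eq:reg} excludes polynomial tails, and $\alpha$ blows up for sparse matrices, for
which \eqref{eq:LS} is false (see Subsection~\ref{sec:sparse}).

Later work also restricts the law of the entries. For $p\le2\le q$, the paper \cite{LSGauss}
gives two-sided bounds for independent Gaussian mixtures and for entries satisfying finitely many
moment comparisons. Pellegrino and Teixeira \cite{PT} settle the conjectures of \cite{APSS} on
Gaussian matrices with a variance profile, and for $q<p$ they obtain upper bounds for other
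entries with sufficiently many moments. In both papers the constants depend on $p$ and $q$.
Asymptotic results for regularly varying tails may be found in \cite{RX}.

Two quantities enter our formula. The first one involves only sums of iid variables:
\[
F_{p,q}(X):=\max_{1\le k\le n}k^{-1/p}\,\Ex\Bigl\|\sum_{j=1}^kX_{\cdot,j}\Bigr\|_q .
\]
The second one accounts for exceptionally heavy columns. Define $r\in[1,\infty]$ by
\[
\frac1r=\Bigl(\frac1q-\frac1p\Bigr)_+=\Bigl(\frac1{p^*}-\frac1{q^*}\Bigr)_+,
\]
and let $H_{p,q}(X)$ be the largest $\ell_r(\ell_q)$-norm that can be collected from as many entries
as $X$ has rows:
\[
H_{p,q}(X):=\max_{\Gamma\subset[m]\times[n],\ |\Gamma|\le m}
\Bigl\|\Bigl(\bigl\|(X_{i,j}\ind_\Gamma(i,j))_{i\le m}\bigr\|_q\Bigr)_{j\le n}\Bigr\|_r .
\]
If $p\le q$, this is simply $\max_j\|X_{\cdot,j}\|_q$.

\begin{thm}\label{thm:main}
Let $(X_{i,j})_{i\le m,j\le n}$ be iid integrable random variables and let $p,q\in[1,\infty]$. Then
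\[
\Ex\|X\|_{p\to q}\sim
F_{p,q}(X)+F_{q^*,p^*}(X^T)+\Ex H_{p,q}(X)+\Ex H_{q^*,p^*}(X^T).
\]
\end{thm}

The constants do not depend on $p,q,m,n$ or on the distribution, and the entries need not be
centered. By the next proposition, each of the four terms can be computed from the law of a single
row or column. Its first part is well known (cf.\ \cite{GLSW,MS}). Let $\psi_q(y)=y^q$ for
$0\le y\le1$ (understood as $0$ if $q=\infty$) and $\psi_q(y)=y$ for $y>1$. For $x\in\er^m$ let
$x^{[k]}$ be the $\ell_q$-norm of the $k$ coordinates of $x$ that are largest in modulus, with
$x^{[0]}=0$.

\begin{prop}\label{prop:explicit}
\textup{(i)} If $Y\in\er^m$ has iid integrable coordinates, then
\[
\Ex\|Y\|_q\sim\inf\{a>0\colon m\Ex\psi_q(|Y_1|/a)\le1\}.
\]
\textup{(ii)} Let $q<p$ and $\Phi(x):=1\wedge\max_{0\le k\le m}\bigl((x^{[k]})^r-k/m\bigr)$. For $X$ as
in Theorem~\ref{thm:main},
\[
\Ex H_{p,q}(X)\sim\Ex\max_{i,j}|X_{i,j}|+\inf\{a>0\colon n\Ex\Phi(X_{\cdot,1}/a)\le1/24\}.
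\]
\end{prop}

For $p\le q$ we obtain direct analogues of Seginer's theorem.

\begin{cor}\label{cor:seginer}
Let the entries of $X$ be iid and centered.

\textup{(i)} If $p\le2\le q$, then
\begin{multline*}
\Ex\max_j\|X_{\cdot,j}\|_q+\Ex\max_i\|X_{i,\cdot}\|_{p^*}\lesssim\Ex\|X\|_{p\to q}\\
\lesssim(q\wedge n)^{1/p^*}\Ex\max_j\|X_{\cdot,j}\|_q
+(p^*\wedge m)^{1/q}\Ex\max_i\|X_{i,\cdot}\|_{p^*}.
\end{multline*}

\textup{(ii)} If $m=n$ and $1\le p\le q\le\infty$, then
\[
\Ex\|X\|_{p\to q}\sim\Ex\max_{j\le n}\|X_{\cdot,j}\|_{p^*\wedge q}.
\]
\end{cor}

For Rademacher matrices the upper bound in (i) is attained, by the formula given in
\cite[Section~3]{LSiid}.

We deduce Theorem~\ref{thm:main} from a more general inequality. Call a norm on $\er^n$
\emph{block symmetric} if it is invariant under changes of signs and under the permutations that
preserve every block of some partition $\cD$ of $[n]$ with $\sum_{D\in\cD}1/|D|\le3$. The
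$\ell_p$-norms and all other symmetric norms are of this kind, with a single block. The dual of a
block symmetric norm is block symmetric for the same partition.

Let $d\ge2$, let $B_k\subset\er^{n_k}$, $k\le d$, be unit balls of block symmetric norms, and let
$\|z\|_{(k)}=\sup_{x\in B_k}\sum_ix_iz_i$ be the dual norms. Put $B=B_1\times\cdots\times B_d$. For a
tensor $X=(X_\bj)$ indexed by $\bj\in[n_1]\times\cdots\times[n_d]$ and $x=(x^1,\ldots,x^d)$ write
\[
X(x)=\sum_\bj X_\bj\prod_{l\le d}x^l_{j_l},\qquad \|X\|=\sup_{x\in B}|X(x)|.
\]
For $k\le d$ and $i\le n_k$ consider the sum and the largest summand in the slice $\{j_k=i\}$,
\[
Y^k_i(x)=\sum_{\bj\colon j_k=i}X_\bj\prod_{l\ne k}x^l_{j_l},\qquad
M^k_i(x)=\max_{\bj\colon j_k=i}\Bigl|X_\bj\prod_{l\ne k}x^l_{j_l}\Bigr|.
\]
They form vectors $Y^k(x),M^k(x)\in\er^{n_k}$. Set
\[
A_k(X)=\sup_{x\in B}\Ex\|Y^k(x)\|_{(k)},\qquad C_k(X)=\sup_{x\in B}\|M^k(x)\|_{(k)}.
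\]

\begin{thm}\label{thm:general}
If the entries of $X$ are iid and integrable, then
\[
\max_{k\le d}\max\Bigl\{A_k(X),\frac13\Ex C_k(X)\Bigr\}\le\Ex\|X\|
\lesssim_d\sum_{k\le d}\bigl(A_k(X)+\Ex C_k(X)\bigr).
\]
If they are also centered and satisfy \eqref{eq:reg}, then
$\Ex\|X\|\lesssim_{d,\alpha}\sum_{k\le d}A_k(X)$.
\end{thm}

For matrices and block symmetric spaces $U=(\er^n,\|\cdot\|_U)$, $V=(\er^m,\|\cdot\|_V)$ this is the
Chevet-type formula
\begin{equation}\label{eq:chevet}
\begin{split}
\Ex\|X\|_{U\to V}\sim{}&\sup_{\|t\|_U\le1}\Ex\|Xt\|_V+\sup_{\|s\|_{V^*}\le1}\Ex\|X^Ts\|_{U^*}\\
&+\Ex\sup_{\|t\|_U\le1}\bigl\|(\max_j|X_{i,j}t_j|)_i\bigr\|_V
+\Ex\sup_{\|s\|_{V^*}\le1}\bigl\|(\max_i|X_{i,j}s_i|)_j\bigr\|_{U^*}.
\end{split}
\end{equation}

\begin{rem}
Jensen's inequality gives $\Ex\|Xt\|_q\le e\,m^{1/q}\|\sum_jt_jX_{1,j}\|_{q\wedge\Log m}$. So the last
part of Theorem~\ref{thm:general} contains the upper bound in \eqref{eq:LS}, which is the hard
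half of that estimate. Our proof uses neither \eqref{eq:LS} nor Seginer's theorem, and does not
distinguish between ranges of $p$ and $q$.
\end{rem}

Allowing several blocks lets us handle weights. For Weibull entries with shape parameter in $[1,2]$,
weighted $\ell_p\to\ell_q$ norms were computed in \cite{LSChevet}; the case of larger parameters was
left open in \cite{LSiid}.

\begin{cor}\label{cor:weights}
Let $U$ and $V$ be symmetric spaces, let $a\in\er^m$, $b\in\er^n$, and let $X_{i,j}$ be iid and
integrable. Then \eqref{eq:chevet} holds with $X$ replaced by $(a_ib_jX_{i,j})_{i,j}$. If the $X_{i,j}$
are centered and satisfy \eqref{eq:reg}, then the last two terms may be omitted, at the cost of a
constant depending on $\alpha$.
\end{cor}

A \emph{$k$-fiber} of a tensor is a vector in $\er^{n_k}$ obtained by fixing all indices but the $k$-th.

\begin{cor}\label{cor:tensors}
Let $B_k=B_{p_k}^{n_k}$ with $1<p_k\le2$, and let the entries of $X$ be iid and centered. Then
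\[
\Ex\|X\|\sim_{d,p_1,\ldots,p_d}\sum_{k\le d}\Ex\max\{\|f\|_{p_k^*}\colon f\text{ is a $k$-fiber of }X\}.
\]
\end{cor}

The case $p_1=\cdots=p_d=2$ was conjectured by Lucca and Pesenti \cite[Conjecture~1.8]{LP}, who
proved it under a moment assumption. Fiber comparisons for random tensors are also the subject of
the recent preprint of Lin and Lu \cite{LL}. We have not been able to consult its statements, and
we claim no priority for Corollary~\ref{cor:tensors}.

Unlike Chevet's inequality, the last part of Theorem~\ref{thm:general} does not extend to arbitrary
index sets, even for Rademacher matrices (see Subsection~\ref{sec:counter}). We do not know whether
the theorem holds for all unconditional norms.

Section~\ref{sec:prelim} collects facts about sums of independent variables.
Section~\ref{sec:examples} contains the examples and the proofs of Corollaries~\ref{cor:weights} and
\ref{cor:tensors}. The lower bound of Theorem~\ref{thm:general} is proved in
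Section~\ref{sec:lower}. In Section~\ref{sec:lp} we derive Theorem~\ref{thm:main},
Proposition~\ref{prop:explicit}(ii) and Corollary~\ref{cor:seginer}. The main argument, which gives the
upper bounds of Theorem~\ref{thm:general}, is in Section~\ref{sec:upper}. It relies only on
Section~\ref{sec:prelim} and, in the regular case, on a moment inequality from \cite{LSmom}.

\section{Properties of sums of independent random variables}\label{sec:prelim}

Let $\xi_1,\ldots,\xi_N$ be independent symmetric random vectors in a finite-dimensional normed space,
and let $S=\sum_j\xi_j$. We use L\'evy's inequalities \cite[Proposition~2.3]{LT},
\begin{equation}\label{eq:levy}
\Pr\Bigl(\max_k\Bigl\|\sum_{j\le k}\xi_j\Bigr\|>v\Bigr)\le2\Pr(\|S\|>v),\qquad
\Pr\bigl(\max_j\|\xi_j\|>v\bigr)\le2\Pr(\|S\|>v).
\end{equation}
After reordering, the first of them bounds the tail of any subsum. We also use the contraction
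principle, $\Ex\|\sum_jc_j\xi_j\|\le\Ex\|S\|$ for $|c_j|\le1$, and the Hoffmann-J{\o}rgensen inequality
\cite[Proposition~6.8]{LT},
\begin{equation}\label{eq:HJ}
\Ex\|S\|\le6v+6\Ex\max_j\|\xi_j\|\qquad\text{whenever }\Pr(\|S\|>v)\le1/24.
\end{equation}
The following variant of Hoffmann-J{\o}rgensen's stopping time argument \cite{HJ} (see also \cite{HMS})
will replace the regularity assumption. Note that the random maximum stays inside the event.

\begin{lem}\label{lem:HJ}
Let $\xi_1,\ldots,\xi_N$ be independent symmetric real variables, $S=\sum_j\xi_j$ and $M=\max_j|\xi_j|$.
For $v\ge0$ and every integer $R\ge1$,
\[
\Pr\bigl(|S|>Rv+(R-1)M\bigr)\le\bigl(2\Pr(|S|>v)\bigr)^R.
\]
\end{lem}

\begin{proof}
Put $\tau_0=0$ and $\tau_{a+1}=\inf\{h>\tau_a\colon|\sum_{\tau_a<j\le h}\xi_j|>v\}$, where
$\inf\emptyset=\infty$. By independence and \eqref{eq:levy},
$\Pr(\tau_{a+1}<\infty)\le2\Pr(|S|>v)\Pr(\tau_a<\infty)$. If $\tau_R=\infty$, then $S$ is the sum of at
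most $R-1$ completed segments, each of modulus at most $v+M$, and a remainder of modulus at most $v$.
\end{proof}

The next lemma compares a sum of differently distributed variables with a mixture of iid sums. It
is suggested by the Orlicz-type formula for moments from \cite{La}, and is needed only to pass from
unit balls to the quantities $F_{p,q}$.

\begin{lem}\label{lem:mixture}
Let $\xi_j$, $j\le N$, be independent symmetric real variables, let $k_j$ be positive integers with
$\sum_j1/k_j\le1$, and let $S_j$ be the sum of $k_j$ independent copies of $\xi_j$. If $v>0$ and
$\delta_j:=\Pr(|S_j|>v)\le2^{-12}$ for all $j$, then
\[
\Pr\Bigl(\Bigl|\sum_j\xi_j\Bigr|>13v\Bigr)\le152\sum_j\frac{\delta_j}{k_j}.
\]
\end{lem}

\begin{proof}
We may take $v=1$. It suffices to bound the probability by $152\delta$ for every
$\delta\in(0,2^{-12}]$ with $\delta\ge\sum_j\delta_j/k_j$. By \eqref{eq:levy},
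$(1-\Pr(|\xi_j|>1))^{k_j}\ge1-2\delta_j$. Hence $k_j\Pr(|\xi_j|>1)\le4\delta_j$, and so
$\Pr(\max_j|\xi_j|>1)\le4\delta$.

Let $\xi_j'=\xi_j\ind_{\{|\xi_j|\le1\}}$ and let $S_j'$ be the sum of $k_j$ independent copies of
$\xi_j'$. Reversing the signs of the large summands does not change the law of $S_j$, so $S'_j$ can be
written as the average of two variables distributed as $S_j$. Thus $\Pr(|S_j'|>1)\le2\delta_j$, and
Lemma~\ref{lem:HJ} yields
\begin{equation}\label{eq:geom}
\Pr(|S_j'|>2R)\le(4\delta_j)^R,\qquad R=1,2,\ldots.
\end{equation}
In particular $k_j\Ex(\xi_j')^2=\Ex(S_j')^2\le6$.

Let $J=\{j\colon\delta_j>\sqrt\delta\}$. Then $\sum_{j\in J}1/k_j\le\sqrt\delta$, so
$\sum_{j\in J}\xi_j'$ has variance at most $6\sqrt\delta$. Chebyshev's inequality and
Lemma~\ref{lem:HJ} with $R=2$ give $\Pr(|\sum_{j\in J}\xi_j'|>3)\le144\delta$.

Define $\lambda>0$ by $e^{2\lambda}=\delta^{-1/4}$. For $j\notin J$, \eqref{eq:geom} implies
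\[
\Ex e^{\lambda S_j'}\le\sum_{R\ge0}e^{\lambda(2R+2)}(4\sqrt\delta)^R\le2\delta^{-1/4}.
\]
Therefore
$\Ex\exp(\lambda\sum_{j\notin J}\xi_j')=\prod_{j\notin J}(\Ex e^{\lambda S_j'})^{1/k_j}\le2\delta^{-1/4}$,
and by symmetry $\Pr(|\sum_{j\notin J}\xi_j'|>10)\le4\delta^{-1/4}e^{-10\lambda}=4\delta$. It remains to
add the three estimates.
\end{proof}

We finish with two standard facts about vectors with iid coordinates (cf.\ \cite{GLSW,MS}).

\begin{lem}\label{lem:orlicz}
Let $Y\in\er^m$ have iid nonnegative coordinates. Then $\Ex\|Y\|_q\le1+m\Ex\psi_q(Y_1)$. If
$\Ex\|Y\|_q\le1/2$, then $m\Ex\psi_q(Y_1)\le3$.
\end{lem}

\begin{proof}
Treating the coordinates in $[0,1]$ and in $(1,\infty)$ separately we get
$\|Y\|_q\le1+\sum_i\psi_q(Y_i)$. For the second claim note that
\[
\sum_{i\le m}\psi_q(Y_i)\ind_{\{\|(Y_1,\ldots,Y_{i-1})\|_q\le1\}}\le1+\|Y\|_q,
\]
because the last term whose indicator equals $1$ is at most $\|Y\|_q$, and the earlier terms add up to
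at most $1$. Each indicator is independent of the corresponding $Y_i$ and has mean at least $1/2$, so
the claim follows by taking expectations.
\end{proof}

Since $\psi_q(y/3)\le\psi_q(y)/3$, this proves Proposition~\ref{prop:explicit}(i).

For a real variable $\xi$ and $u\in(0,1]$ let $Q_\xi(u)=\inf\{v\ge0\colon\Pr(|\xi|>v)\le u\}$, so that
\[
\Pr(|\xi|>Q_\xi(u))\le u\le\Pr(|\xi|\ge Q_\xi(u)).
\]
Given a partition $\cD$ of $[n]$, we denote by $D(i)$ the block containing $i$. A \emph{ranking} is a map
$\sigma$ on $[n]$ that takes each block $D$ bijectively onto $\{1,\ldots,|D|\}$.

\begin{lem}\label{lem:quantiles}
Let $\|\cdot\|$ be a block symmetric norm on $\er^n$, let $\sigma$ be a ranking for its partition, and
let $Y\in\er^n$ have iid coordinates. For every integer $K\ge1$ the vector $v$ given by
$v_i=Q_{Y_1}\bigl(\sigma(i)/(K|D(i)|)\bigr)$ satisfies $\|v\|\le4K\Ex\|Y\|$.
\end{lem}

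\begin{proof}
Take independent copies $Y^{(1)},\ldots,Y^{(2K)}$ of $Y$. Let $w_i$ be the $\sigma(i)$-th largest of the
$2K|D(i)|$ numbers $|Y^{(c)}_h|$, $c\le2K$, $h\in D(i)$. Splitting $w$ according to the copy from which
each coordinate comes, and using block symmetry, we get $\|w\|\le\sum_c\|Y^{(c)}\|$. The number of these
values that are at least $v_i$ stochastically dominates a binomial variable with mean $2\sigma(i)$. By
Chebyshev's inequality, $\Pr(w_i<v_i)\le2\sigma(i)/(\sigma(i)+1)^2\le1/2$. Hence $\Ex w_i\ge v_i/2$ and
$\|v\|\le2\|\Ex w\|\le4K\Ex\|Y\|$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Sparse matrices}\label{sec:sparse}

We show that without \eqref{eq:reg} formula \eqref{eq:LS} cannot hold with a universal constant, and
that adding the largest norms of rows and columns does not repair it. Fix $r\ge3$ and let $q=2$,
$1/p=1/2-1/r$, and $m=n\to\infty$. Let $X_{i,j}$ take the values $\pm1$ with probability $1/(2n)$ each,
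and the value $0$ otherwise.

By comparison with second moments, both terms on the right-hand side of \eqref{eq:LS}, as well as
$F_{p,q}(X)$ and $F_{q^*,p^*}(X^T)$, are at most $n^{1/r}$. The expected largest number of nonzero entries
in a row or column is $O(\ln n)=o(n^{1/r})$.

Now let $k=\lfloor r/\ln r\rfloor$, so that $k!\le e^r$. With probability tending to $1$ there are
$(1+o(1))n/(e\,k!)$ columns with exactly $k$ nonzero entries, and together they have fewer than $n$ such
entries. Hence, for large $n$,
\[
\Ex\|X\|_{p\to2}\gtrsim\Ex H_{p,2}(X)\gtrsim\sqrt k\Bigl(\frac n{e\,k!}\Bigr)^{1/r}
\gtrsim\sqrt{\frac r{\ln r}}\;n^{1/r}.
\]

\subsection{Weighted matrices}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
By symmetry of the norms and continuity we may assume that $a$ and $b$ are positive and nonincreasing.
Put $\hat a_i=a_{2^c}$ for $2^c\le i<2^{c+1}$, and define $\hat b$ in the same way. Then
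$a_i\le\hat a_i\le a_{\lceil i/2\rceil}$, and likewise for $b$. The norms $\|(t_j/\hat b_j)_j\|_U$ and
$\|(\hat a_iy_i)_i\|_V$ are block symmetric for the dyadic partitions. Theorem~\ref{thm:general} applied
to these norms is exactly the assertion for $\hat X=(\hat a_i\hat b_jX_{i,j})$.

Let $\tilde X=(a_ib_jX_{i,j})$. Each of the five terms in \eqref{eq:chevet} is a subadditive function of
the random matrix. It is invariant under permutations of rows and columns, and it does not increase when
rows and columns are multiplied by numbers from $[0,1]$. So its value at $\tilde X$ is at most its value
at $\hat X$. Conversely, split $\hat X$ into four matrices according to the parities of $i$ and $j$. Each
of them is distributed as a matrix obtained from $\tilde X$ by the operations just listed. Thus the value
at $\hat X$ is at most four times the value at $\tilde X$.
\end{proof}

\subsection{Tensors}

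Recall that Khintchine's and Minkowski's inequalities give, for $2\le q<\infty$ and vectors $f_h$,
\begin{equation}\label{eq:type}
\Ex\Bigl\|\sum_h\ve_hf_h\Bigr\|_q\le\sqrt q\Bigl(\sum_h\|f_h\|_q^2\Bigr)^{1/2}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:tensors}]
The lower bound follows by testing on coordinate vectors. Fix $k$, put $q=p_k^*\ge2$, and let $f_h$ be
the $k$-fibers. For $x\in B$ we have $Y^k(x)=\sum_hw_hf_h$, where $w=\bigotimes_{l\ne k}x^l$ satisfies
$\|w\|_q\le\|w\|_2\le1$. Symmetrization and \eqref{eq:type} yield
$A_k(X)\le2\sqrt q\,\Ex\max_h\|f_h\|_q$. Moreover,
$\|M^k(x)\|_q^q\le\sum_h|w_h|^q\|f_h\|_q^q\le\max_h\|f_h\|_q^q$. It remains to apply
Theorem~\ref{thm:general}.
\end{proof}

\subsection{Arbitrary index sets}\label{sec:counter}

\begin{prop}
For every integer $K\ge1$ there are $m,n$ and finite sets $S\subset\er^m$, $T\subset\er^n$ such that the
Rademacher matrix $X=(\ve_{i,j})$ satisfies
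\[
\max_{t\in T}\Ex\max_{s\in S}|s^TXt|+\max_{s\in S}\Ex\max_{t\in T}|s^TXt|\le7,\qquad
\Ex\max_{s\in S,t\in T}s^TXt\ge\frac K4-2.
\]
\end{prop}

\begin{proof}
Put $l_v=16^{v^2}$. Take the rooted tree of height $K$ whose vertices are numbered $1,2,\ldots$ in
breadth-first order, and in which each inner vertex $v$ has $2^{l_v}$ children. Index the rows by the
non-root vertices, and give each inner vertex $v$ its own set $J_v$ of $l_v$ columns. Let $S$ and $T$
consist of the vectors
\[
s_\gamma=\sum_{k<K}l_{v_k}^{-1/4}e_{v_{k+1}},\qquad t_\gamma=\sum_{k<K}l_{v_k}^{-3/4}\ind_{J_{v_k}},
\]
where $\gamma=(v_0,\ldots,v_K)$ runs over the paths from the root to a leaf.

For inner vertices $v,w$ and a child $i$ of $v$ set
$\xi(i,w)=l_v^{-1/4}l_w^{-3/4}\sum_{j\in J_w}\ve_{i,j}$, and let $M(v,w)$ be the maximum of $|\xi(i,w)|$ over
the children of $v$. Clearly $M(v,w)\le(l_w/l_v)^{1/4}$, and the subgaussian maximal inequality gives
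$\Ex M(v,w)\le2(l_v/l_w)^{1/4}$. So $\Ex M(v,w)\le2\cdot2^{-v-w}$ for $v\ne w$, and
$W:=\sum_{v\ne w}M(v,w)$ has mean at most $2$. For any paths $\gamma,\gamma'$,
\[
\Bigl|s_\gamma^TXt_{\gamma'}-\sum_{k<K\colon v_k=v_k'}\xi(v_{k+1},v_k)\Bigr|\le W.
\]
For a fixed path, $\sum_k\Ex|\xi(v_{k+1},v_k)|\le\sum_vl_v^{-1/2}\le1$. If $\gamma$ is fixed, this shows that
$\Ex\max_{\gamma'}|s_\gamma^TXt_{\gamma'}|\le3$. If $\gamma'$ is fixed, then every term of the displayed sum
except the last equals $\xi(v'_{k+1},v'_k)$, and the last has modulus at most $1$. Hence
$\Ex\max_\gamma|s_\gamma^TXt_{\gamma'}|\le4$.

Finally, choose $\gamma=\gamma'$ greedily, letting $v_{k+1}$ maximize $\xi(\cdot,v_k)$. Conditionally on the
previous steps, this maximum equals $1$ with probability at least $1-1/e$, and it is never below $-1$.
Each step therefore contributes at least $1-2/e>1/4$ in expectation.
\end{proof}

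\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
Since $\|X\|=\sup_{x\in B}\|Y^k(x)\|_{(k)}$, Jensen's inequality gives
\begin{equation}\label{eq:mean}
\|\Ex X\|\le A_k(X)\le\Ex\|X\|.
\end{equation}

Suppose that the entries are symmetric, and condition on their moduli. Choose $x\in B$ attaining $C_k(X)$,
and in each slice $\{j_k=i\}$ choose one entry attaining $M_i^k(x)$. Let $\Gamma$ be the set of chosen
positions. Then $\|X\ind_\Gamma\|\ge C_k(X)$ for every choice of signs, because $\|\cdot\|_{(k)}$ is
unconditional. Averaging over the signs outside $\Gamma$ we get $\Ex C_k(X)\le\Ex\|X\|$.

In general, let $X'$ be an independent copy of $X$. The function $C_k$ is a norm on tensors. Moreover,
$C_k(\Ex X)\le\|\Ex X\|$, since the entries of $\Ex X$ are equal and the balls $B_l$ are unconditional.
Thus
\[
\Ex C_k(X)\le C_k(\Ex X)+\Ex C_k(X-X')\le\|\Ex X\|+\Ex\|X-X'\|\le3\Ex\|X\|.\qedhere
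\]
\end{proof}

\section{Formulas for $\ell_p\to\ell_q$ norms}\label{sec:lp}

Theorem~\ref{thm:main} follows from \eqref{eq:chevet} and the next two propositions, applied to $X$ and to
$X^T$. In this section $X$ is an $m\times n$ matrix with iid integrable entries.

We use twice the fact that numbers from $[0,1]$ with sum $\theta$ can be divided into at most $1+2\theta$
groups, each with sum at most $1$. Indeed, merge groups for as long as possible; in the end at most one
group has sum at most $1/2$.

\begin{prop}\label{prop:flat}
For all $p,q\in[1,\infty]$ we have $\sup_{t\in B_p^n}\Ex\|Xt\|_q\sim F_{p,q}(X)$.
\end{prop}

\begin{proof}
Only the upper bound needs a proof. If $X'$ is an independent copy of $X$ and $t\in B_p^n$, then
\[
\Ex\|Xt\|_q\le m^{1/q}n^{1/p^*}|\Ex X_{1,1}|+\Ex\|(X-X')t\|_q.
\]
The first term is at most $F_{p,q}(X)$ (take $k=n$), and $F_{p,q}(X-X')\le2F_{p,q}(X)$. So we may assume
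that the entries are symmetric and, by homogeneity, that $F_{p,q}(X)=1/2$.

Fix $t\in B_p^n$, and let $k_j$ be the largest integer in $[n]$ with $k_j^{-1/p}\ge|t_j|$. If $k_j<n$, then
$p<\infty$ and $1/k_j\le2|t_j|^p$. Hence $\sum_j1/k_j\le3$, and $[n]$ splits into at most seven sets $J$
with $\sum_{j\in J}1/k_j\le1$. By the contraction principle and the triangle inequality it is enough to
show, for one such $J$, that
\[
\Ex\|Y\|_q\lesssim1,\qquad\text{where }Y_i=\Bigl|\sum_{j\in J}k_j^{-1/p}X_{i,j}\Bigr|.
\]

Let $S_j=k_j^{-1/p}\sum_{h\le k_j}X_{1,h}$. Lemma~\ref{lem:orlicz} gives $m\Ex\psi_q(|S_j|)\le3$, and Jensen's
inequality gives $m^{1/q}\Ex|S_j|\le1/2$. Hence $\Pr(|S_j|>v)\le2^{-12}$ for $v\ge v_0:=2^{11}m^{-1/q}$. Put
$W_i=\frac1{13}Y_i\ind_{\{Y_i>13v_0\}}$. By Lemma~\ref{lem:mixture},
\[
\Pr(W_1>v)\le152\sum_{j\in J}\frac1{k_j}\Pr(|S_j|>v)
\]
for $v\ge v_0$. This extends to all $v\ge0$, as the left-hand side is constant on $[0,v_0]$. Since $\psi_q$
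is nondecreasing and left-continuous, we get $m\Ex\psi_q(W_1)\le456$. Another application of
Lemma~\ref{lem:orlicz} yields $\Ex\|Y\|_q\le13(m^{1/q}v_0+\Ex\|W\|_q)\lesssim1$.
\end{proof}

\begin{prop}\label{prop:star}
Let $C(X)=\sup_{t\in B_p^n}\|(\max_j|X_{i,j}t_j|)_i\|_q$. Then
\[
\tfrac12\Ex H_{p,q}(X)\le\Ex C(X)\le\Ex H_{p,q}(X).
\]
\end{prop}

\begin{proof}
By H\"older's inequality and its equality case, $C(X)$ is the maximum in the definition of $H_{p,q}(X)$
restricted to sets $\Gamma$ with at most one element in each row. This gives the upper bound. If
$p\le q$, both $C(X)$ and $H_{p,q}(X)$ equal $\max_j\|X_{\cdot,j}\|_q$.

Let $q<p$. Condition on $X$ and select the entries from a set $\Gamma$ attaining $H_{p,q}(X)$. Now apply
independent uniform permutations to the entries within each column; the resulting matrix has the same
unconditional law as $X$. In each row containing selected entries keep one of them, chosen uniformly at
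random. A given selected entry shares its row with $N$ others, where $\Ex N\le|\Gamma|/m\le1$. So it is
kept with probability $\Ex(1+N)^{-1}\ge1/2$.

Let $c_j$ and $c_j'$ be the $\ell_q$-norms of the selected and of the kept entries of column $j$. Then
$c_j'\le c_j$ and $\Ex(c_j')^q\ge c_j^q/2$, whence $\Ex c_j'\ge c_j/2$. By Jensen's inequality,
$\Ex\|c'\|_r\ge\|c\|_r/2=H_{p,q}(X)/2$. Since $\|c'\|_r$ is at most the value of $C$ at the permuted matrix,
the lower bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}\textup{(ii)}]
Denote the infimum by $a_*$ and put $W_a=\sum_j\Phi(X_{\cdot,j}/a)$. Observe that
\[
H_{p,q}(X)^r=\max_{k_1+\cdots+k_n\le m}\sum_j\bigl(X_{\cdot,j}^{[k_j]}\bigr)^r.
\]
If $a>a_*$, then $\Pr(W_a\ge1)\le1/24$. On $\{W_a<1\}$ the truncation in $\Phi$ is inactive, so
$(H_{p,q}(X)/a)^r\le W_a+1\le2$. As $H_{p,q}$ is a norm depending only on the moduli of the entries,
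\eqref{eq:HJ} applied to $(\ve_{i,j}X_{i,j})$ gives the upper bound.

Clearly $H_{p,q}(X)\ge\max_{i,j}|X_{i,j}|$. If $0<a<a_*$, then $\Ex W_a>1/24$ and
$\Ex W_a^2\le\Ex W_a+(\Ex W_a)^2\le25(\Ex W_a)^2$. By the Paley--Zygmund inequality,
$\Pr(W_a\ge1/48)\ge1/100$. On this event there are integers $0\le k_j\le m$ such that
\[
\sum_j\bigl(X_{\cdot,j}^{[k_j]}/a\bigr)^r\ge\frac1{48}+\theta,\qquad\text{where }\theta=\sum_j\frac{k_j}m.
\]
Divide the columns into at most $1+2\theta$ groups with $\sum k_j\le m$ in each. One group contributes at
least $1/48$ to the left-hand side, so $H_{p,q}(X)\ge a/48$. Thus $\Ex H_{p,q}(X)\gtrsim a_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seginer}]
The lower bounds follow by testing $X$ and $X^T$ on coordinate vectors; in (ii) we also use that $X$ and
$X^T$ have the same law. Since $p\le q$, the last two terms in Theorem~\ref{thm:main} are
$\Ex\max_j\|X_{\cdot,j}\|_q$ and $\Ex\max_i\|X_{i,\cdot}\|_{p^*}$.

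(i) Symmetrization, \eqref{eq:type} and the triangle inequality give
\[
F_{p,q}(X)\le2\max_{k\le n}k^{-1/p}\min\{k,\sqrt{qk}\}\,\Ex\max_j\|X_{\cdot,j}\|_q
\le2(q\wedge n)^{1/p^*}\Ex\max_j\|X_{\cdot,j}\|_q.
\]
The term $F_{q^*,p^*}(X^T)$ is bounded in the same way.

(ii) By duality we may assume that $q\le p^*$. If $q\ge2$, then $\|X\|_{p\to q}\le\|X\|_{q^*\to q}$, and we
apply (i) together with the bound $(q\wedge n)^{1/q}\le2$. The case $q=1$ is an identity.

Let $1<q<2$. As $\|X\|_{p\to q}\le\|X\|_{q\to q}$, we may take $p=q$. Let $L$ be the largest $\ell_q$-norm of
a row or column, so that $\Ex L\le2\Ex\max_j\|X_{\cdot,j}\|_q$. The last two terms in
Theorem~\ref{thm:main} are at most $\Ex L$. Interpolation between $\ell_1\to L_\infty$ and $\ell_2\to L_2$
shows that $\|\sum_i\ve_ia_i\|_q\le\|\sum_i\ve_ia_i\|_{q^*}\le\|a\|_q$. Therefore
\[
\Ex_\ve\Bigl\|\sum_{j\le k}\ve_jX_{\cdot,j}\Bigr\|_q\le k^{1/q}L,\qquad
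\Ex_\ve\Bigl\|\sum_{i\le k}\ve_iX_{i,\cdot}\Bigr\|_{q^*}\le\Bigl(\sum_jc_j^{q^*/q}\Bigr)^{1/q^*}\le k^{1/q^*}L,
\]
where the numbers $c_j=\sum_{i\le k}|X_{i,j}|^q$ satisfy $c_j\le L^q$ and $\sum_jc_j\le kL^q$. By
symmetrization, the first two terms in Theorem~\ref{thm:main} are at most $2\Ex L$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Outline of the proof}

We evaluate $X$ on a discrete set of tuples $x=(x^1,\ldots,x^d)$. Each support $I$ receives a weight
$\pi(I)$, chosen so that a fixed power of the weights is summable over the discrete set. Given a tuple,
we look at the direction in which its support has the smallest weight. The slices indexed by this support
are independent, and the probability that \emph{all} of them behave atypically is small enough for a union
bound over whole tuples. So at least one slice is typical. We delete it and repeat the argument for the
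remaining tuple. Lemma~\ref{lem:HJ} provides a notion of typical behaviour that works for every symmetric
law.

This procedure resembles the degeneracy ordering of a graph. Related ideas for the spectral norm of sparse
graphs are the separation of light and heavy pairs by Kahn and Szemer\'edi \cite{FKS}, the use of star
forests in \cite{KS}, and the iterative decomposition in \cite{LLV}.

\subsection{Tools used in the proofs of upper bounds}

For a partition $\cD$ of $[n]$, a set $I\subset[n]$ and $i\in I$ define
\[
u(i,I)=\frac{|I\cap D(i)|}{32|D(i)|},\qquad\pi(I)=\prod_{i\in I}u(i,I).
\]
A \emph{restriction} of a vector is obtained by replacing some of its coordinates by zeros.

\begin{lem}\label{lem:net}
Let $B_0$ be the unit ball of a block symmetric norm $\|\cdot\|$ on $\er^n$. There is a finite set
$\cN_0\subset7B_0$, closed under restrictions, such that $B_0\subset\conv\cN_0$ and
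\[
\sum_{x\in\cN_0\setminus\{0\}}\pi(\supp x)^7\le\frac1{100}.
\]
\end{lem}

\begin{proof}
Consider a block $D$ with $N$ elements. Let $L=\lfloor\log_2N\rfloor$ and $c_D=1/\|e_i\|$ for $i\in D$. Call
the numbers $2^{-a}c_D$, $a=0,\ldots,2L+2$, \emph{levels}; the smallest one is below $c_DN^{-2}$. A
\emph{profile} is a nonincreasing sequence of levels $\tau_0,\ldots,\tau_L$. There are
$\binom{3L+3}{L+1}\le8N^3$ profiles. Call $z\in\er^D$ \emph{admissible} if, for some profile $\tau$ and some
bijection $\sigma\colon D\to[N]$,
\[
|z_i|\in\{0,\tau_{\lfloor\log_2\sigma(i)\rfloor}\}\qquad\text{for all }i\in D.
\]
Let $\cN_0$ consist of the vectors in $7B_0$ that are admissible on every block. This set is finite and
closed under restrictions.

Take $x\in B_0$. On a block $D$ let $x_1^*\ge\cdots\ge x_N^*$ be the ordered moduli of its coordinates, with
$|x_i|=x^*_{\sigma(i)}$, and note that $x_1^*\le c_D$. Let $\tau_b$ be the smallest level that is at least
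$x^*_{2^b}$, and put $z_i=\tau_{\lfloor\log_2\sigma(i)\rfloor}$. Then
\[
|x_i|\le z_i\le2x^*_{\lceil\sigma(i)/2\rceil}+c_DN^{-2}.
\]
Do this on all blocks. Treating odd and even values of $\sigma$ separately, we obtain
$\|z\|\le4\|x\|+\sum_D1/|D|\le7$. So all sign changes of $z$ belong to $\cN_0$, and $x$ lies in their convex
hull.

Next we count the admissible vectors on $D$ with exactly $l\ge1$ nonzero coordinates. Put $h=(32N/l)^l$.
This expression increases in $l\in[1,N]$, so $h\ge32N$. There are at most $h$ supports and at most $h^3$
profiles. Given the support, consider the labels $b_i=\lfloor\log_2\sigma(i)\rfloor$ of its elements. As
$\sigma$ is injective, $\prod_i2^{b_i}\ge l!/2^l$. On the other hand, the sum of $\prod_i2^{b_i}$ over all
sequences in $\{0,\ldots,L\}^l$ is at most $(2N)^l$. Hence there are at most $(4N)^l/l!$ labelings, and at
most $(8eN/l)^l\le h$ choices of labels and signs. Altogether there are at most $h^5$ vectors.

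The factor of $\pi(\supp x)$ that comes from $D$ equals $1/h$, and
$\sum_{l=1}^Nh^5h^{-7}\le1/(1024N)$. Thus the sum in the statement is at most
\[
\prod_{D\in\cD}\Bigl(1+\frac1{1024|D|}\Bigr)-1\le e^{3/1024}-1\le\frac1{100}.\qedhere
\]
\end{proof}

We return to the setting of Theorem~\ref{thm:general}. Let $D_k(\cdot)$, $u_k$, $\pi_k$ and $\cN_k$ be the
objects associated with $B_k$, and put $\cN=\cN_1\times\cdots\times\cN_d$. We write $y\prec x$ if $y^l$ is a
restriction of $x^l$ for every $l$. The next proposition is the key step.

\begin{prop}\label{prop:peel}
Let $\eta\in(0,1]$. Suppose that for all $k\le d$, $i\le n_k$, $y\in\cN$ and $u\in(0,1/32]$ we are given a
nonnegative function $W_i^k(y,u)$ of the slice $(X_\bj)_{j_k=i}$ such that
\[
\Pr\bigl(|Y_i^k(y)|>W_i^k(y,u)\bigr)\le\eta u^{7d}.
\]
Then, with probability at least $1-\eta/100$, for every $x\in\cN$ there are rankings
$\sigma_1,\ldots,\sigma_d$ such that
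\[
|X(x)|\le\sum_{k\le d}\sum_{i\le n_k}|x_i^k|\max_{y\prec x}W_i^k\Bigl(y,\frac{\sigma_k(i)}{32|D_k(i)|}\Bigr).
\]
\end{prop}

\begin{proof}
Let $y\in\cN$ have all $d$ components nonzero. Fix an index $k=k(y)$ that minimizes $\pi_k(\supp y^k)$, and
put $I=\supp y^k$. Call $y$ \emph{bad} if
\[
|Y_i^k(y)|>W_i^k(y,u_k(i,I))\qquad\text{for all }i\in I.
\]
The slices are independent, so
\[
\Pr(y\text{ is bad})\le\eta\,\pi_k(I)^{7d}\le\eta\prod_{l\le d}\pi_l(\supp y^l)^7.
\]
By Lemma~\ref{lem:net}, the probability that some $y$ is bad is at most $\eta100^{-d}$.

Assume that no $y$ is bad, and fix $x\in\cN$. Start with $y=x$ and repeat the following step as long as all
components of $y$ are nonzero. With $k=k(y)$ and $I=\supp y^k$, choose $i\in I$ such that
$|Y_i^k(y)|\le W_i^k(y,u_k(i,I))$. Set $\sigma_k(i)=|I\cap D_k(i)|$ and replace $y_i^k$ by $0$. The new tuple
still belongs to $\cN$ and satisfies $y\prec x$. The step changes $X(y)$ by $x_i^kY_i^k(y)$, whose modulus is
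at most the $(k,i)$-th term of the asserted bound.

When the procedure stops, $X(y)=0$. Each pair $(k,i)$ is used at most once. Within a block $D$ the assigned
values of $\sigma_k$ are distinct elements of $\{1,\ldots,|D|\}$, because each deletion from $D$ lowers
$|I\cap D|$ by one. Hence the maps $\sigma_k$ extend to rankings. The unused terms of the bound are
nonnegative, so the assertion follows.
\end{proof}

\subsection{Case of arbitrary entries}

\begin{proof}[Proof of the first upper bound in Theorem~\ref{thm:general}]
Let $X'$ be an independent copy of $X$. By \eqref{eq:mean}, $\Ex\|X\|\le A_1(X)+\Ex\|X-X'\|$. Passing from $X$
to $X-X'$ increases $A_k$ and $\Ex C_k$ at most by a factor of $2$. So we may assume that the entries are
symmetric.

Write $Q_y^k$ for the quantile function $Q_{Y_1^k(y)}$, and put
\[
W_i^k(y,u)=7d\bigl(Q_y^k(u/2)+M_i^k(y)\bigr).
\]
Lemma~\ref{lem:HJ} with $R=7d$ shows that the assumption of Proposition~\ref{prop:peel} holds with $\eta=1$.
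If $y\prec x$, then $Y_i^k(y)$ is a subsum of $Y_i^k(x)$. Therefore $M_i^k(y)\le M_i^k(x)$ and, by
\eqref{eq:levy}, $Q_y^k(u/2)\le Q_x^k(u/4)$. Thus, with probability at least $0.99$, for every $x\in\cN$ there
are rankings $\sigma_k$ such that
\begin{align*}
|X(x)|&\le7d\sum_{k\le d}\sum_{i\le n_k}|x_i^k|
\Bigl(Q_x^k\Bigl(\frac{\sigma_k(i)}{128|D_k(i)|}\Bigr)+M_i^k(x)\Bigr)\\
&\le7^{d+1}d\sum_{k\le d}\bigl(512A_k(X)+C_k(X)\bigr).
\end{align*}
In the second line we used the inclusions $\cN_l\subset7B_l$ and Lemma~\ref{lem:quantiles} with $K=128$,
applied to the vector $Y^k(x)$, whose coordinates are iid. Since $B_l\subset\conv\cN_l$, the same bound holds
for $\|X\|$. Markov's inequality for $\sum_kC_k(X)$ now gives
\[
\Pr\Bigl(\|X\|>7^{d+1}d\sum_{k\le d}\bigl(512A_k(X)+100\,\Ex C_k(X)\bigr)\Bigr)\le\frac1{50}.
\]
Finally, $X$ is the sum of the independent symmetric tensors $X_\bj\,e_{j_1}\otimes\cdots\otimes e_{j_d}$. Each
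of them has norm $|X_\bj|\prod_l\|e_{j_l}\|_{(l)}\le C_1(X)$. Inequality \eqref{eq:HJ} completes the proof.
\end{proof}

\subsection{Case of regular entries}

\begin{proof}[Proof of the second upper bound in Theorem~\ref{thm:general}]
By \cite[Lemma~4.1]{LSmom} there is $\beta\ge1$, depending only on $\alpha$, such that every linear combination
$Y$ of independent centered variables obeying \eqref{eq:reg} satisfies $\|Y\|_{2\rho}\le\beta\|Y\|_\rho$ for
$\rho\ge1$. We first check, as in \cite[Section~2]{LSiid}, that
\begin{equation}\label{eq:momquant}
\|Y\|_{\ln(1/u)}\lesssim_\alpha Q_Y(u)+\Ex|Y|,\qquad0<u\le1/32.
\end{equation}
Let $\gamma=1+2\ln(2\beta)$ and $\rho=\gamma^{-1}\ln(1/u)$. Then
$\|Y\|_{\ln(1/u)}\lesssim_\alpha\|Y\|_{\rho\vee1}$, which settles the case $\rho\le1$. For $\rho>1$ the
Paley--Zygmund inequality gives $\Pr(|Y|\ge\|Y\|_\rho/2)\ge(2\beta)^{-2\rho}>u$, so $\|Y\|_\rho\le2Q_Y(u)$.

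Fix $\lambda\ge1$ and put $W_i^k(y,u)=\lambda e^{7d}\|Y_1^k(y)\|_{\ln(1/u)}$. Since $\ln(1/u)\ge3$, Markov's
inequality shows that the assumption of Proposition~\ref{prop:peel} holds with $\eta=\lambda^{-3}$. The
entries are centered, so $W_i^k(y,u)\le W_i^k(x,u)$ for $y\prec x$. We now use \eqref{eq:momquant},
Lemma~\ref{lem:quantiles} with $K=32$, and the bound $\|(\Ex|Y_i^k(x)|)_i\|_{(k)}\le\Ex\|Y^k(x)\|_{(k)}$.
Arguing as in the previous proof, we obtain a constant $C(d,\alpha)$ such that
\[
\Pr\Bigl(\|X\|>C(d,\alpha)\lambda\sum_{k\le d}A_k(X)\Bigr)\le\lambda^{-3}\qquad\text{for all }\lambda\ge1.
\]
Integration over $\lambda$ yields the assertion.
\end{proof}

\end{document}
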